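\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\def\ee{\varepsilon}
\def\esp{{\mathbb{E}}}
\def\pb{{\mathbb{P}}}
\def\R{{\mathbb{R}}}
\def\ZZ{{\mathbb{Z}}}
\def\LL{{\cal L}}
\def\CC{{\cal C}}
\def\bg{{\bar\gamma}}
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
\huge
{\bf Small ball constants for the directed geodesic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{abstract}
\noindent
Let $\{\Pi(t),\; 0\le t\le 1\}$ be the geodesic of the directed landscape from $(0,0)$ to $(0,1)$. We show that there exists $\kappa\in(0,+\infty)$ such that
$$\lim_{\ee\downarrow 0}\ee^{3/2}\log\pb\left[\|\Pi\|_\infty\le\ee\right]\;=\;-\kappa .$$
Previously only the exponent $3/2$ was known, by a theorem of Basu and Bhatia. The same constant governs thin geodesics in exponential last passage percolation and the semi-infinite geodesic, and it gives the exact form of Chung's law of the iterated logarithm for $\Pi$. We also prove that $\Pi$ has a positive and finite small ball constant in $p$-variation for every $p>3/2$, with exponent $3p/(2p-3)$.
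\end{abstract}

\noindent
{\bf Keywords:} Chung's law - Directed landscape - Geodesics - Last passage percolation - $p$-variation - Small ball probabilities.

\vspace{2mm}

\noindent
{\bf MSC 2020:} 60K35, 60F10, 60G17

\section{Introduction}

In the solvable models of planar last passage percolation, a geodesic of length $n$ wanders at distance of order $n^{2/3}$ from the straight line. After rescaling it converges to a random continuous function $\Pi$ on $[0,1]$, the directed geodesic \cite{DOV,DV}. Basu and Bhatia \cite{BB} estimated the probability that a geodesic is unusually straight. Their theorem, proved for exponential weights, gives in the limit
\begin{equation}\label{bb}
\exp(-c_1\ee^{-3/2})\;\le\;\pb\left[\|\Pi\|_\infty\le\ee\right]\;\le\;\exp(-c_2\ee^{-3/2})
\end{equation}
for small $\ee$. The two bounds come from separate arguments and their constants do not match. To our knowledge (\ref{bb}) is still the best available result, and it was open whether $\Pi$ has a small ball constant at all.

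For stable L\'evy processes there is a short route to such constants, which Simon \cite{Si} followed for the $p$-variation (see also \cite{LiSi}). The functional is superadditive over time intervals, and the pieces of the path are independent rescaled copies of the whole. The logarithm of the Laplace transform is therefore subadditive, and a Tauberian theorem concludes. This argument does not apply to $\Pi$ as it stands, because every piece of a geodesic depends on the entire environment.

In this paper we adapt it to geodesics. We prove that the limit of $\ee^{3/2}\log\pb[\|\Pi\|_\infty\le\ee]$ exists, we obtain Chung's law with its exact constant, and we settle the same problem in $p$-variation. There even the exponent seems to be new. It equals the exponent $p\alpha/(p-\alpha)$ of \cite{Si} at $\alpha=3/2$.

The starting point is that a piece of a geodesic is a geodesic. If one optimizes over {\em all} geodesics crossing a time interval, independence comes back and the subadditivity argument produces a constant. The real work is to return from the optimal geodesic, whose endpoints are random and possibly exceptional, to the one with prescribed endpoints. We show that a long geodesic has times near both ends at which its endpoints can be moved by a fixed amount without affecting the rest of the path, and we then average over the endpoints. This step relies on the coalescence theorems of \cite{BGH,DSV,Bh,Da}. From \cite{BB} we only use the lower bound in (\ref{bb}), which shows that the constants are finite. We do not obtain their numerical values.

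\section{Preliminaries and statement of the results}

\subsection{The directed landscape and its geodesics}

The directed landscape \cite{DOV} is a random continuous function $\LL(x,s;y,t)$, defined for $x,y\in\R$ and $s<t$, such that
$$\LL(x,s;z,u)\;=\;\max_{y\in\R}\,\{\LL(x,s;y,t)+\LL(y,t;z,u)\},\qquad s<t<u.$$
We call {\em slab} the restriction of $\LL$ to a compact time interval. Slabs over intervals with disjoint interiors are independent. For a path $\gamma$ we write $\bg(r)=(\gamma(r),r)$. A continuous $\gamma:[s,t]\to\R$ is a {\em geodesic} if
$$\LL(\bg(s);\bg(t))\;=\;\sum_{i=1}^k\LL(\bg(r_{i-1});\bg(r_i))$$
for every subdivision $s=r_0<\dots<r_k=t$. The geodesics on $[s,t]$ are determined by the slab over $[s,t]$. A restriction of a geodesic is a geodesic, and a piece of a geodesic may be replaced by any other geodesic with the same endpoints.

All $\sigma$-fields are completed, and $c$ denotes a positive constant which may change from line to line. We use the following known facts.

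\medskip
\noindent
{\bf (A)} \cite[Section 10]{DOV}. The law of $\LL$ is invariant under translations in time and space, and under the rotation $(x,t)\mapsto(-x,-t)$, which exchanges the two endpoints. The law of the family of geodesics is also invariant under the shears $(x,t)\mapsto(x+\nu t,t)$ and the dilations $(x,t)\mapsto(\lambda^{2/3}x,\lambda t)$. The variable $t^{-1/3}\LL(0,0;0,t)$ has the GUE Tracy--Widom law, so it is smaller than $-m$ with probability at most $ce^{-m^3/c}$.

\medskip
\noindent
{\bf (B)} \cite[Corollary 10.7]{DOV}. There is a random variable $\Xi\ge0$ with $\pb[\Xi>m]\le ce^{-m^{3/2}/c}$ such that, for all $u=(x,s;y,s+h)$,
$$\Big|\LL(u)+\frac{(x-y)^2}{h}\Big|\le\Xi\,\omega(u),\qquad \omega(u)=h^{1/3}\log^{4/3}\Big(\frac{2(\|u\|+2)}{h}\Big)\log^{2/3}(\|u\|+2).$$

\noindent
{\bf (C)} \cite[Sections 12--13]{DOV}, \cite[Section 3]{DSV}. Almost surely, any two points at distinct times are joined by a geodesic, and the geodesics on $[s,t]$ with endpoints in a compact set form a compact set for the uniform norm. For fixed endpoints the geodesic is a.s. unique. We write $\pi_T$ for the geodesic from $(0,0)$ to $(0,T)$, so that $\Pi=\pi_1$.

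\medskip
\noindent
{\bf (D)} Almost surely, the following holds for every geodesic $\gamma$ on any $[s,t]$ and every compact interval $I\subset(s,t)$. First, $\gamma|_I$ is the only geodesic between its endpoints \cite{Bh,Da}. Second, if $\gamma$ itself is the only geodesic between its endpoints, and if $\gamma_n$ are geodesics on $[s,t]$ whose endpoints converge to those of $\gamma$, then $\gamma_n=\gamma$ on $I$ for all large $n$ \cite[Section 3]{DSV}; see also \cite{BGH}.

\medskip
\noindent
{\bf (E)} \cite{DV}. Put i.i.d. exponential weights of mean one on $\ZZ^2$, and let $G(v,v')$ be the maximal weight of an up-right path from $v$ to $v'$. Set $(x,t)_n=(\lfloor tn+2^{5/3}n^{2/3}x\rfloor,\lfloor tn\rfloor)$ and
$$\LL_n(x,s;y,t)=2^{-4/3}n^{-1/3}\left(G((x,s)_n,(y,t)_n)-4n(t-s)-2^{8/3}n^{2/3}(y-x)\right).$$
There is a coupling in which, a.s., $\LL_n\to\LL$ uniformly on compact sets and, for all rational endpoints, the rescaled maximizing path converges in Hausdorff distance to the graph of the geodesic.

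\medskip
\noindent
{\bf (F)} \cite{RV,BSS}. There is a.s. a unique geodesic $\Gamma:[0,\infty)\to\R$ with $\Gamma(0)=0$ and $\Gamma(t)/t\to0$. For every $t>0$, the point $\Gamma(t)$ maximizes $y\mapsto\LL(0,0;y,t)+B_t(y)$, where $B_t$ is a two-sided Brownian motion of variance $2|y|$, independent of the slab over $[0,t]$.

\subsection{The uniform norm}

For $T>0$, set
$$q(T)\;=\;\pb\left[\text{some geodesic on $[0,T]$ takes all its values in $[-1,1]$}\right].$$

\begin{theorem}\label{tsup}
The constant $\kappa=\sup_{T>0}(-T^{-1}\log q(T))$ belongs to $(0,+\infty)$, and
$$\lim_{\ee\downarrow 0}\ee^{3/2}\log\pb\left[\|\Pi\|_\infty\le\ee\right]\;=\;-\kappa .$$
\end{theorem}

Let $M_n$ be the maximum of $|i-j|$ over the vertices $(i,j)$ of the maximizing path from $(0,0)$ to $(n,n)$ in (E). Since $n^{-2/3}M_n$ converges in law to $2^{5/3}\|\Pi\|_\infty$, we obtain the sharp form of the theorem of \cite{BB}.

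\begin{coro}\label{clpp}
In exponential last passage percolation,
$$\lim_{\delta\downarrow0}\,\delta^{3/2}\limsup_{n\to\infty}\,\log\pb\left[M_n\le\delta n^{2/3}\right]\;=\;-2^{5/2}\kappa,$$
and the same holds with $\liminf$ in place of $\limsup$.
\end{coro}

The constant does not change when the final endpoint is sent to infinity. This is what leads to Chung's law.

\begin{theorem}\label{tchung}
With the same constant $\kappa$,
\begin{equation}\label{gam}
\lim_{\ee\downarrow 0}\ee^{3/2}\log\pb\Big[\sup_{0\le t\le1}|\Gamma(t)|\le\ee\Big]\;=\;-\kappa
\end{equation}
and
\begin{equation}\label{lil}
\liminf_{t\downarrow0}\Big(\frac{\log\log(1/t)}{t}\Big)^{2/3}\sup_{0\le s\le t}|\Pi(s)|\;=\;\kappa^{2/3}\qquad\text{a.s.}
\end{equation}
\end{theorem}

\subsection{The $p$-variation}

For $p\ge1$ and a function $f$ on an interval $I$, consider the semi-norm
$$\|f\|_{p,I}\;=\;\Big(\sup_{t_0<\dots<t_k\in I}\sum_{j=1}^k|f(t_j)-f(t_{j-1})|^p\Big)^{1/p}.$$
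We drop $I$ when it is the whole domain of $f$. The critical index for $\Pi$ is $3/2$ \cite{DSV}.

\begin{theorem}\label{tvar}
For every $p>3/2$ there exists $\kappa_p\in(0,+\infty)$ such that
$$\lim_{\ee\downarrow 0}\ee^{\frac{3p}{2p-3}}\log\pb\left[\|\Pi\|_p\le\ee\right]\;=\;-\kappa_p .$$
\end{theorem}

Section 3 contains the common tool. Theorems \ref{tsup}, \ref{tvar} and \ref{tchung} are then proved in this order.

\section{Moving the endpoints of a geodesic}

\subsection{Two lemmas}

The first lemma is standard. A sharper bound for a single geodesic is given in \cite{DOV}.

\begin{lemma}\label{lmod}
For every $R>0$ there is $c_R$ such that every geodesic $\gamma:[0,1]\to[-R,R]$ satisfies
$$|\gamma(t+h)-\gamma(t)|\;\le\;c_R(1+\Xi)^{1/2}h^{2/3}\log^{2/3}(2/h),\qquad 0\le t<t+h\le1.$$
\end{lemma}

\noindent
{\em Proof.} Take a dyadic interval of length $2^{-j}$, and let $\Delta$ be the deviation of $\gamma$ from its chord at the midpoint. The value of $\LL$ along $\gamma$ over this interval is the sum of its values over the two halves. Applying (B) to the three terms gives $2^{j+2}\Delta^2\le c\,\Xi\,2^{-j/3}(j+1)^{4/3}$. So the $j$-th level of the Faber--Schauder expansion of $\gamma$ is bounded by $a_j=c\,\Xi^{1/2}2^{-2j/3}(j+1)^{2/3}$, and it has Lipschitz constant at most $2^{j+1}a_j$. It remains to sum $\min(2a_j,2^{j+1}a_jh)$ over $j$ and to add $2Rh$ for the affine part. \fin

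\begin{lemma}\label{lbranch}
{\rm (i)} Almost surely, if geodesics $\gamma_n$ converge uniformly to $\gamma$ on $[s,t]$, then on every compact subinterval of $(s,t)$ one has $\gamma_n=\gamma$ for large $n$.

\noindent
{\rm (ii)} Fix $t\in\R$. Almost surely, two geodesics on $[t-2,t+2]$ which agree on $[t-2,t]$ also agree on $[t,t+h]$ for some $h>0$.

\noindent
{\rm (iii)} Almost surely, no geodesic is constant.
\end{lemma}

\noindent
{\em Proof.} For (i), restrict the paths to a slightly smaller interval and use both parts of (D). The same argument shows that every compact interior piece of a geodesic is a piece of a geodesic with rational endpoints. There are countably many such rational geodesics, and each is unique, so any two of them coincide on an interval, possibly empty.

If (ii) fails at $t$, then $t$ is the right end of one of these intervals. Hence a.s. there are only countably many such $t$. By Fubini's theorem the failure has probability zero for almost every $t$, and then for every $t$ by stationarity.

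Similarly, the slopes of affine geodesics form a countable set. By shear invariance the probability that a given slope occurs does not depend on the slope, so it vanishes. This gives (iii). \fin

\subsection{Stable times}

Fix $p>3/2$ and $\eta>0$. Let $\gamma$ be a geodesic whose domain contains $[t-2,t+2]$. Given $x\in\R$, call $y\in\R$ {\em admissible} if
\begin{equation}\label{adm}
\LL(x,t;y,t+2)-\LL(\bg(t-2);y,t+2)\;\ge\;\LL(x,t;\bg(t+2))-\LL(\bg(t-2);\bg(t+2)).
\end{equation}
We say that $\gamma$ is {\em forward $\delta$-stable at $t$} if the following holds. Whenever $|x-\gamma(t)|\le\delta$, $y$ is admissible and $\sigma$ is a geodesic from $(x,t)$ to $(y,t+2)$, there is a rational $h\in(0,1]$ such that
$$\sigma(t+h)=\gamma(t+h)\qquad\text{and}\qquad\|\sigma-\gamma\|_{p,[t,t+h]}<\eta .$$
Backward stability is defined by reversing time, and {\em $\delta$-stable} means both. This property depends only on the slab over $[t-2,t+2]$ and on the restriction of $\gamma$ to that interval. The next lemma shows that it nevertheless controls geodesics of any length.

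\begin{lemma}\label{lmove}
Let $\gamma$ be a geodesic on $[a,b]$.

\noindent
{\rm (i)} Suppose that $\gamma$ is $\delta$-stable at $t\in[a+2,b-2]$ and that $|x-\gamma(t)|\le\delta$. Then some geodesic $\gamma'$ from $(x,t)$ to $\bg(b)$ agrees with $\gamma$ on $[t+1,b]$ and satisfies $\|\gamma'-\gamma\|_\infty\le\|\gamma'-\gamma\|_p\le\eta$ on $[t,b]$. The symmetric statement holds from $\bg(a)$ to $(x,t)$.

\noindent
{\rm (ii)} Suppose that $\gamma$ is $\delta$-stable at $s,t\in[a+2,b-2]$, with $t\ge s+4$. If $|x-\gamma(s)|\le\delta$ and $|y-\gamma(t)|\le\delta$, then some geodesic $\gamma'$ from $(x,s)$ to $(y,t)$ satisfies $\|\gamma'-\gamma\|_\infty\le\eta$ and $\|\gamma'-\gamma\|_p\le2\eta$ on $[s,t]$.
\end{lemma}

\noindent
{\em Proof.} Let $\sigma$ be a geodesic from $(x,t)$ to $\bg(b)$, and set $y=\sigma(t+2)$. We claim that $y$ is admissible. This is clear if $b=t+2$. Otherwise put $g(z)=\LL(z,t+2;\bg(b))$. Since $\sigma$ and $\gamma$ are geodesics,
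\begin{align*}
\LL(x,t;y,t+2)+g(y)&\;\ge\;\LL(x,t;\bg(t+2))+g(\gamma(t+2)),\\
\LL(\bg(t-2);y,t+2)+g(y)&\;\le\;\LL(\bg(t-2);\bg(t+2))+g(\gamma(t+2)),
\end{align*}
and subtracting gives (\ref{adm}). Thus $\sigma$ meets $\gamma$ at a time $t+h$ as in the definition. Let $\gamma'$ follow $\sigma$ until $t+h$ and $\gamma$ afterwards. This proves (i).

For (ii), apply (i) at $s$. The new geodesic agrees with $\gamma$ on $[t-2,t+2]$, so it is still $\delta$-stable at $t$, and we apply the symmetric statement there. \fin

\begin{lemma}\label{lstable}
Fix $t\in\R$. Almost surely, for every $R$ there is $\delta>0$ such that every geodesic on $[t-2,t+2]$ with endpoints in $[-R,R]$ is $\delta$-stable at $t$.
\end{lemma}

\noindent
{\em Proof.} By (A) it is enough to treat forward stability. Suppose that it fails for $\delta=1/n$ and every $n$, with witnesses $\gamma_n,x_n,y_n,\sigma_n$. By (C) we may assume that $\gamma_n$ converges uniformly to a geodesic $\gamma$, and then $x_n\to\gamma(t)$.

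The right-hand side of (\ref{adm}) stays bounded. By (B), the left-hand side is at most $-y_n^2/4+O(|y_n|+1)$. Hence $(y_n)$ is bounded, and we may assume that $\sigma_n$ converges to a geodesic $\sigma$ from $\bg(t)$ to some point $(y,t+2)$. In the limit, (\ref{adm}) becomes
$$\LL(\bg(t-2);\bg(t))+\LL(\bg(t);y,t+2)\;\ge\;\LL(\bg(t-2);y,t+2).$$
So the path which follows $\gamma$ up to time $t$ and then $\sigma$ is a geodesic. By Lemma \ref{lbranch} (ii), $\sigma=\gamma$ on $[t,t+h]$ for some rational $h\in(0,1]$. By Lemma \ref{lbranch} (i), $\sigma_n(t+h)=\gamma_n(t+h)$ for large $n$.

Finally, $\sigma_n-\gamma_n$ tends to $0$ uniformly on $[t,t+h]$. By Lemma \ref{lmod} it is bounded in the H\"older norm of any index $\beta\in(1/p,2/3)$. It therefore tends to $0$ in the $(1/p)$-H\"older norm, and hence in $p$-variation. This contradicts the choice of the witnesses. \fin

Below, $\pi_{x,y}$ denotes the geodesic from $(x,s)$ to $(y,t)$, and $\ell_{x,y}$ the affine path with the same endpoints. By (A),
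\begin{equation}\label{shear}
(\pi_{x,y}-\ell_{x,y})(s+\cdot)\;\stackrel{d}{=}\;\pi_{t-s}\qquad\text{for all }x,y\in\R .
\end{equation}

\section{Proof of Theorem \ref{tsup}}

\subsection{The constant and the upper bound}

A geodesic on $[0,S+T]$ with values in $[-1,1]$ restricts to two such geodesics, in independent slabs. Hence $q(S+T)\le q(S)q(T)$, and Fekete's lemma gives
$$\lim_{T\to\infty}T^{-1}\log q(T)\;=\;-\kappa .$$
By dilation,
$$\pb\left[\|\Pi\|_\infty\le T^{-2/3}\right]\;=\;\pb\left[\|\pi_T\|_\infty\le1\right]\;\le\;q(T).$$
This is the upper bound in the theorem. Together with (\ref{bb}), it also shows that $\kappa<\infty$.

Again by (A), the probability that some geodesic on $[0,T]$ stays in a given closed interval of length $2a$ is $q(a^{-3/2}T)$. In particular, $q(T)$ is the probability that some geodesic on $[0,1]$ stays in $[-T^{-2/3},T^{-2/3}]$. By compactness and Lemma \ref{lbranch} (iii), this tends to $0$ as $T\to\infty$. Therefore $\kappa>0$.

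\subsection{End of the proof}

Fix $\eta\in(0,1/4)$, and use stability with this $\eta$ and $p=2$. We call a geodesic {\em confined} if it stays in $[-1,1]$. Given an integer $m$ and $\delta\in(0,\eta)$, an {\em anchor} of $\gamma$ is a time $t\in m^{-1}\ZZ$ such that $|\gamma(t)|\le\eta$ and $\gamma$ is $\delta$-stable at $t$.

Since $0<\kappa<\infty$ and $2^{3/2}>2$, we can fix an integer $L>4$ such that
$$2\,q\big(2^{3/2}(L-4)\big)\;<\;e^{-2\kappa L}.$$
The left-hand side bounds the probability that some confined geodesic on $[0,L]$ has no zero in $[2,L-2]$, because such a path stays in $[0,1]$ or in $[-1,0]$ during that time. The confined geodesics on $[0,L]$ are a.s. equicontinuous. So for large $m$, each one that has a zero in $[2,L-2]$ satisfies $|\gamma(t)|\le\eta$ at some $t\in m^{-1}\ZZ\cap[2,L-2]$. Now apply Lemma \ref{lstable} to these finitely many times. Choosing first $m$ large and then $\delta$ small, we get
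\begin{equation}\label{block}
\pb\left[\text{some confined geodesic on $[0,L]$ has no anchor in $[2,L-2]$}\right]\;\le\;e^{-2\kappa L}.
\end{equation}

Let $T$ be a large integer and $N=\lfloor\eta T/L\rfloor$. By (\ref{block}) and independence, the probability that some confined geodesic on $[0,T]$ has no anchor in $[2,NL-2]$ is at most
$$e^{-2\kappa NL}\,q(T-NL)\;=\;e^{-\kappa(1+\eta)T+o(T)},$$
which is negligible compared with $q(T)$. The same holds for $[T-NL+2,T-2]$.

Let $H_{s,t}$ be the event that some confined geodesic on $[0,T]$ has anchors at $s$ and $t$. There are at most $cT^2$ pairs of possible anchors. Hence there is a deterministic pair with
$$t-s\ge(1-2\eta)T\qquad\text{and}\qquad\pb[H_{s,t}]\ge q(T)/(cT^2).$$
On $H_{s,t}$, Lemma \ref{lmove} (ii) provides a square of area $4\delta^2$ inside $[-2\eta,2\eta]^2$, such that each of its points $(x,y)$ gives a geodesic from $(x,s)$ to $(y,t)$ bounded by $1+\eta$. This geodesic is within $1+3\eta$ of $\ell_{x,y}$. By Fubini's theorem and (\ref{shear}),
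$$4\delta^2\,\pb[H_{s,t}]\;\le\;16\eta^2\,\pb\left[\|\pi_{t-s}\|_\infty\le1+3\eta\right]\;\le\;\pb\left[\|\Pi\|_\infty\le\frac{1+3\eta}{((1-2\eta)T)^{2/3}}\right].$$
By monotonicity in $\ee$, we deduce that
$$\liminf_{\ee\downarrow0}\ee^{3/2}\log\pb\left[\|\Pi\|_\infty\le\ee\right]\;\ge\;-\kappa\,\frac{(1+3\eta)^{3/2}}{1-2\eta},$$
and we let $\eta\downarrow0$. \fin

\section{Proof of Theorem \ref{tvar}}

Fix $p>3/2$. Set $V(\gamma)=\|\gamma\|_p^p$ and $\Lambda(\mu)=\log\esp[e^{-\mu V(\Pi)}]$. By dilation, $\Lambda(\lambda T^{2p/3})=\log\esp[e^{-\lambda V(\pi_T)}]$. We will find $\lambda,b\in(0,+\infty)$ such that
\begin{equation}\label{lap}
\lim_{T\to\infty}T^{-1}\Lambda(\lambda T^{2p/3})\;=\;-b .
\end{equation}
This says that $\Lambda(\mu)\sim-b(\mu/\lambda)^a$ with $a=3/(2p)\in(0,1)$. De Bruijn's exponential Tauberian theorem \cite[Theorem 4.12.9]{BGT} then gives Theorem \ref{tvar}, with $\kappa_p=(1-a)a^{a/(1-a)}(b\lambda^{-a})^{1/(1-a)}$.

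\subsection{The constant and the upper bound}

Since $V$ is translation invariant, we have to keep track of the position of the path. Let $\CC$ be a property of geodesics on $[0,T]$ which depends only on the slab and commutes with translations. With $\sup\emptyset=0$, set
$$Z_T[\CC]\;=\;\sum_{k\in\ZZ}\esp\left[\sup\left\{e^{-\lambda V(\gamma)}:\ \gamma\text{ has }\CC,\ \gamma(0)\in[0,1),\ \gamma(T)\in[k,k+1)\right\}\right].$$
We write $Z_T$ when no property is imposed, and $Z_0=1$. The $k$-th supremum is at most $e^{-\lambda(|k|-1)_+^p}$, so $Z_T$ is bounded in $T$.

The functional $V$ is superadditive over adjacent intervals. Summing over the unit cell which contains $\gamma(S)$ and using independence, we obtain
\begin{equation}\label{sub}
Z_{S+T}[\text{first piece has }\CC,\ \text{second piece has }\CC']\;\le\;Z_S[\CC]\,Z_T[\CC'].
\end{equation}
By compactness, Lemma \ref{lbranch} (iii) and dominated convergence, $Z_1\to0$ as $\lambda\to\infty$. Fix $\lambda$ such that $Z_1<1$. Fekete's lemma gives
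$$b\;=\;-\lim_{T\to\infty}T^{-1}\log Z_T\;\in\;(0,+\infty],\qquad Z_T\ge e^{-bT}.$$
Since $\esp[e^{-\lambda V(\pi_T)}]\le Z_T$, the upper bound in (\ref{lap}) follows.

To see that $b<\infty$, let $\xi_k$ be the supremum of $V$ over the confined geodesics on $[k-1,k]$, or $0$ if there are none. These variables are i.i.d. With $r=\min(p,2)$, Lemma \ref{lmod} gives
$$\xi_1\;\le\;2^{p-r}\sup\|\gamma\|_r^r\;\le\;c(1+\Xi),$$
so $\esp[e^{\xi_1}]<\infty$. Let $T$ be an integer. As in \cite[Lemma 5]{Si}, at most $T$ increments of a subdivision straddle an integer. Hence $V(\pi_T)\le\xi_1+\dots+\xi_T+2^pT$ whenever $\pi_T$ is confined. For $A$ large, $\pb[\xi_1+\dots+\xi_T>AT]\le e^{-(\kappa+1)T}$. By Theorem \ref{tsup}, $\pb[V(\pi_T)\le(A+2^p)T]\ge e^{-\kappa T-o(T)}$, and so $b<\infty$.

\subsection{End of the proof}

The new difficulty is that a geodesic with $V(\gamma)$ of order $T$ may have a displacement of order $T^{1/p}$, and subtracting its chord would then change $V$ at the leading order. We will extract a piece whose displacement is much smaller.

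Use stability with $\eta=1$. By Lemma \ref{lstable} and dominated convergence, we can fix $\delta\in(0,1)$ such that
$$Z_4[\text{not $\delta$-stable at time 2}]\;\le\;e^{-4(b+1)}.$$
With $K=2(b+1)/\lambda$, we also have for every $u>0$
\begin{equation}\label{big}
Z_u[V>Ku]\;\le\;e^{-\lambda Ku/2}\sum_{k\in\ZZ}e^{-\lambda(|k|-1)_+^p/2}\;=\;c\,e^{-(b+1)u}.
\end{equation}
Let $n$ be a multiple of $4$. Call a geodesic on $[0,n]$ {\em regular} if $V\le Kn$ and it is $\delta$-stable at one of the times $2,6,\dots,n-2$. By (\ref{sub}) and (\ref{big}), $Z_n[\text{not regular}]\le ce^{-(b+1)n}$.

Fix an integer $N\ge3$, set $T=N^2n$, and let $n\to\infty$. Cut $[0,T]$ into $N^2$ blocks of length $n$. Note that $Z_u\le e^{-bu+o(n)}$ uniformly in $u\le T$. By (\ref{sub}), the geodesics with an irregular block contribute at most $e^{-bT-n+o(n)}$ to $Z_T$. By (\ref{big}), those with $V>KT$ are negligible too. The remaining geodesics thus contribute at least $e^{-bT}/2$.

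Let $\gamma$ be one of them. Set $\rho=(Kn)^{1/p}$ and
$$d_i\;=\;\gamma((i+N)n)-\gamma(in),\qquad 0\le i\le N^2-N.$$
The oscillation of $\gamma$ on each block is at most $\rho$, so $|d_{i+1}-d_i|\le2\rho$. Moreover,
$$|d_0+d_N+\dots+d_{(N-1)N}|\;=\;|\gamma(T)-\gamma(0)|\;\le\;N^{2/p}\rho .$$
We argue as in L\'evy's universal chord theorem. If the $d_i$ keep a constant sign, one of them is at most $N^{2/p-1}\rho$ in absolute value. If they change sign, one of them is at most $2\rho$ in absolute value. For this index $i$, take a stable time $s$ in the first block of $[in,(i+N)n]$ and a stable time $t$ in the last one. Then
$$(N-2)n\le t-s\le Nn,\qquad|\gamma(t)-\gamma(s)|\;\le\;D:=(N^{2/p-1}+4)\rho .$$

Let $\CC_\tau$ be the following property of a geodesic on $[0,\tau+4]$: it is $\delta$-stable at $2$ and at $\tau+2$, its displacement between these two times is at most $D$, and $V\le KT$. Summing over the integers $s,t$ and using (\ref{sub}), we get
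$$e^{-bT}/2\;\le\;\sum_{s,t}Z_{s-2}\,Z_{t-s+4}[\CC_{t-s}]\,Z_{T-t-2}.$$
Hence there is $\tau\in[(N-2)n,Nn]$ such that
\begin{equation}\label{ctau}
Z_{\tau+4}[\CC_\tau]\;\ge\;e^{-b\tau-o(n)}.
\end{equation}

Suppose that $\gamma$ has $\CC_\tau$ and starts in $[0,1)$. Then $|\gamma|\le R:=1+(KT)^{1/p}$. For every $(x,y)$ in the square of side $2\delta$ centered at $(\gamma(2),\gamma(\tau+2))$, Lemma \ref{lmove} (ii) gives a geodesic $\gamma'$ from $(x,2)$ to $(y,\tau+2)$ with
$$\|\gamma'-\ell_{x,y}\|_p\;\le\;\|\gamma\|_p+2+|y-x|\;\le\;\|\gamma\|_p+D+4.$$
Fix $\theta>0$, and choose $c_\theta$ such that $(u+v)^p\le(1+\theta)(u^p+c_\theta v^p)$ for all $u,v\ge0$. Almost surely $\gamma'=\pi_{x,y}$ for almost every $(x,y)$, so that
$$e^{-\lambda V(\gamma)}\;\le\;\frac{e^{\lambda c_\theta(D+4)^p}}{4\delta^2}\iint_{[-R-1,R+1]^2}\exp\Big(-\frac{\lambda V(\pi_{x,y}-\ell_{x,y})}{1+\theta}\Big)\,dx\,dy .$$
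The right-hand side does not depend on $\gamma$, and only $O(R)$ values of $k$ contribute to $Z_{\tau+4}[\CC_\tau]$. Take expectations, and use (\ref{shear}), (\ref{ctau}) and the monotonicity of $\Lambda$. This yields
$$\Lambda\Big(\frac{\lambda((N-2)n)^{2p/3}}{1+\theta}\Big)\;\ge\;-bNn-\lambda c_\theta K(N^{2/p-1}+4)^p\,n-o(n).$$
Divide by $(N-2)n$. Since $p>1$, we have $(N^{2/p-1}+4)^p=o(N)$. Letting $n\to\infty$, then $N\to\infty$, then $\theta\downarrow0$, we obtain the lower bound in (\ref{lap}). \fin

\section{Proof of Theorem \ref{tchung}}

To prolong a confined geodesic into $\Gamma$, we must exclude heavy competing paths far from the strip.

\subsection{The landscape away from a geodesic}

The next lemma rests on a known idea: given a geodesic, the weights outside it are stochastically smaller than i.i.d. ones (see e.g. \cite{BSiS}).

Fix $m_0$ such that $\pb[\Xi<m_0]\ge1/2$. For $u=(x,s;y,t)$, set
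$$\Phi(u)\;=\;-\frac{(x-y)^2}{t-s}+m_0\,\omega(u).$$
For an integer $T$, let $F_T$ be the event that $\LL(\bar\sigma(s);\bar\sigma(t))\le\Phi(\bar\sigma(s);\bar\sigma(t))$ for every $[s,t]\subset[0,T]$ and every geodesic $\sigma$ on $[s,t]$ which does not meet $\pi_T$ during $(s,t)$.

\begin{lemma}\label{lharris}
We have $\pb[\|\pi_T\|_\infty\le1,\ F_T]\ge\frac12\,\pb[\|\pi_T\|_\infty<1]$.
\end{lemma}

\noindent
{\em Proof.} Work in the model (E), and let $P_n$ be the maximizing path from $(0,0)$ to $(Tn,Tn)$. Fix a compact set ${\cal K}$ of quadruples $u$. For a lattice path $P$, let $F_n(P)$ be the event that, for all $u\in{\cal K}$, every path avoiding $P$ and joining the lattice points which correspond to $u$ has rescaled weight at most $\Phi(u)$.

This event is decreasing and involves only weights outside $P$. Given the weights on $P$, the event $\{P_n=P\}$ is decreasing as well. Harris's inequality gives
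$$\pb[P_n=P,\ F_n(P)]\;\ge\;\pb[P_n=P]\,\pb[F_n(P)]\;\ge\;\pb[P_n=P]\,\pb[\LL_n\le\Phi\text{ on }{\cal K}].$$
Sum over the paths $P$ whose rescaled uniform norm is smaller than $1$, and let $n\to\infty$ in the coupling of (E). By the reverse Fatou lemma, with probability at least $\frac12\pb[\|\pi_T\|_\infty<1]$ we have $\|\pi_T\|_\infty\le1$, and the required bound holds for all rational geodesics which are disjoint from $\pi_T$ and have endpoints in ${\cal K}$. Letting ${\cal K}$ increase removes the last restriction.

For a general $\sigma$, take rational times $s'<t'$ in $(s,t)$. By (C) and (D), $\sigma|_{[s',t']}$ is a uniform limit of rational geodesics, which are eventually disjoint from $\pi_T$. The bound follows from the continuity of $\LL$ and $\Phi$. \fin

\subsection{The semi-infinite geodesic}

The upper bound in (\ref{gam}) follows from $\pb[\sup_{[0,T]}|\Gamma|\le1]\le q(T)$ and dilation. For the lower bound, fix $\eta\in(0,1/4)$ and use stability with this $\eta$ and $p=2$. Let $T$ be a large integer. By Theorem \ref{tsup} and Lemma \ref{lharris}, the event $E=\{\|\pi_T\|_\infty\le1\}\cap F_T$ has probability at least $e^{-\kappa T-o(T)}$. We may therefore discard events of probability $O(e^{-(\kappa+1)T})$. Set
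$$w(s)=\LL(0,0;\bar\pi_T(s)),\quad w(0)=0,\qquad f_t(y)=\LL(0,0;y,t)-w(t).$$

\medskip
\noindent
{\em Step 1: a global bound on $f_t$.} Let $\zeta_k$ be the supremum of $|\LL(x,k;y,k+1)|$ and of $\LL(x,k;y,s)$ over $|x|,|y|\le1$ and $k<s\le k+1$. By (B), $\pb[\zeta_k>m]\le ce^{-m^{3/2}/c}$. By this bound and (A), outside an event of probability at most $cT^2e^{-T^{1.05}/c}$ we have
$$\zeta_k\le T^{0.7}/4\quad\text{and}\quad\LL(0,i;0,j)\ge-T^{0.7}/4$$
for all integers $0\le k<T$ and $0\le i<j\le T$.

Let $t\le T$ be an integer, $s<t$ and $k=\lfloor s\rfloor$. On $E$, we have $w(s)\le w(k)+\zeta_k$ and
$$w(t)-w(k)\;\ge\;-\zeta_k+\LL(0,k+1;0,t-1)-\zeta_{t-1},$$
where the middle term is absent if $t-k\le2$. Hence $w(s)\le w(t)+T^{0.7}$.

Now take a geodesic from $(0,0)$ to $(y,t)$, and let $s$ be the last time at which it meets $\pi_T$. If $s<t$, the event $F_T$ gives
$$\LL(0,0;y,t)\;\le\;w(s)-(|y|-1)_+^2/T+cT^{1/3}\log^2(T+|y|).$$
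If $s=t$, then $|y|\le1$ and $f_t(y)=0$. In both cases, for $T$ large,
\begin{equation}\label{far}
f_t(y)\;\le\;2T^{0.7}-y^2/(4T)\qquad\text{for all }y\in\R .
\end{equation}

\medskip
\noindent
{\em Step 2: a good time.} For integers $t$ and $1\le m\le T^{0.7}$, let $U_{t,m}$ be the event that $|\LL(x,t;y,t+m)|>T^{0.1}m$ for some $|x|\le m$ and $|y|\le1$. By (B) and stationarity, $\pb[U_{t,m}]\le e^{-T^{0.1}m}$ for $T$ large. Enlarge $U_{t,1}$ by the event that some confined geodesic on $[t-2,t+2]$ is not $\delta$-stable at $t$. Each $U_{t,m}$ then depends on the slab over $[t-2,t+m+2]$. Put $A=(\kappa+1)/\eta$. By Lemma \ref{lstable}, we can fix $\delta$ such that for all large $T$
$$\sum_m\pb[U_{t,m}]\,e^{A(m+4)}\;\le\;1/2 .$$

Call $t$ {\em good} if none of the $U_{t,m}$ occurs. Suppose that there is no good integer in $[(1-2\eta)T,(1-\eta)T]$. Starting from the first integer $t_0$ of this interval, choose $m_i$ such that $U_{t_i,m_i}$ occurs and set $t_{i+1}=t_i+m_i+4$, until the interval is left. Then $\sum_i(m_i+4)\ge\eta T-1$. For a given sequence $(m_i)$ these events are independent. Summing over all sequences bounds the probability by
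$$e^{-A(\eta T-1)}\sum_{j\ge1}2^{-j}\;=\;O(e^{-(\kappa+1)T}).$$
So we may assume that the interval contains a good time $t$.

On $E$, for $|y|\le m\le T^{0.7}$, the optimality of $\pi_T$ gives
$$f_t(y)\;\le\;\LL(\bar\pi_T(t);\bar\pi_T(t+m))-\LL(y,t;\bar\pi_T(t+m))\;\le\;2T^{0.1}m .$$
Using (\ref{far}) for $|y|\ge T^{0.6}$, we obtain $f_t(y)\le2T^{0.1}(|y|+1)$ for every $y$.

Let $A_t$ be the event that there is $z\in[-1,1]$ with the two following properties:
\begin{itemize}
\item if $|y-z|\le\delta$, some geodesic from $(0,0)$ to $(y,t)$ stays in $[-1-\eta,1+\eta]$;
\item $\LL(0,0;y,t)-\LL(0,0;z,t)\le\min\{2T^{0.1}(|y|+1),\ 2T^{0.7}-y^2/(4T)\}$ for all $y$.
\end{itemize}
By the above and Lemma \ref{lmove} (i), $A_t$ occurs at a good time, with $z=\pi_T(t)$. A union bound gives a deterministic $t\ge(1-2\eta)T$ such that $\pb[A_t]\ge e^{-\kappa T-o(T)}$. The event $A_t$ depends only on the slab over $[0,t]$.

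\medskip
\noindent
{\em Step 3: steering $\Gamma(t)$.} Condition on this slab, assume that $A_t$ occurs, and choose $z$. By (F), $\beta(u)=B_t(z+u)-B_t(z)$ is a two-sided Brownian motion. Set $K=3+5/\delta$ and
$$\varphi(u)\;=\;KT^{0.1}\min(|u|,T^{0.6}).$$
Choose $c_0$ such that the symmetric set $S=\{g:\ |g(u)|\le c_0(1+|u|^{0.6})\text{ for all }u\}$ contains $\beta$ with probability at least $1/2$. By the Cameron--Martin formula and Jensen's inequality,
$$\pb[\beta+\varphi\in S]\;\ge\;\frac12\exp\Big(-\frac14\int\varphi'^2\Big)\;=\;\frac12\,e^{-K^2T^{0.8}/2}.$$
On this event, consider $\LL(0,0;z+u,t)-\LL(0,0;z,t)+\beta(u)$, which vanishes at $u=0$. It is at most
\begin{align*}
-T^{0.1}(|u|+1)+c_0(1+|u|^{0.6})&\qquad\text{if }\delta\le|u|\le T^{0.6},\\
-T^{0.7}-(|u|-1)^2/(4T)+c_0(1+|u|^{0.6})&\qquad\text{if }|u|\ge T^{0.6}.
\end{align*}
Both bounds are negative for large $T$, so $|\Gamma(t)-z|\le\delta$. As $\Gamma$ is unique, $\Gamma|_{[0,t]}$ is the only geodesic between its endpoints. It therefore stays in $[-1-\eta,1+\eta]$. We have shown that
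$$\pb\Big[\sup_{[0,(1-2\eta)T]}|\Gamma|\le1+\eta\Big]\;\ge\;e^{-\kappa T-o(T)}.$$
Dilating and letting $\eta\downarrow0$ proves (\ref{gam}).

\subsection{End of the proof}

Write $r(t)=(t/\log\log(1/t))^{2/3}$. For $a>0$,
$$\pb\Big[\sup_{[0,t]}|\Pi|\le a\,r(t)\Big]\;\le\;q\big(a^{-3/2}\log\log(1/t)\big)\;=\;(\log(1/t))^{-\kappa a^{-3/2}+o(1)}.$$
If $a<\kappa^{2/3}$, this is summable along every geometric sequence tending to $0$. The Borel--Cantelli lemma and monotonicity, with a ratio close to $1$, show that the lower limit in (\ref{lil}) is at least $\kappa^{2/3}$.

Conversely, let $a>\kappa^{2/3}$ and take $\theta\in(0,1)$ such that $\kappa a^{-3/2}(1+\theta)<1$. Set
$$t_n=\exp(-n^{1+\theta}),\qquad u_n=\sqrt{t_nt_{n-1}},\qquad r_n=a\,r(t_n).$$
Then $u_{n+1}/t_n$ and $t_n/u_n$ are at most $\exp(-(n-1)^\theta/2)$. By (\ref{gam}),
\begin{equation}\label{div}
\sum_n\pb\Big[\sup_{[0,t_n]}|\Gamma|\le r_n\Big]\;=\;+\infty .
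\end{equation}
Let $\sigma_n^\pm$ be the geodesics from $(\pm n^3u_{n+1}^{2/3},u_{n+1})$ to $(\pm n^3u_n^{2/3},u_n)$. These pairs are independent as $n$ varies. By uniqueness, any geodesic on $[u_{n+1},u_n]$ whose endpoints lie between theirs stays between $\sigma_n^-$ and $\sigma_n^+$.

Let $G_n=\{jt_n/n^3:\ 1\le j\le n^3\}$, which lies in $[u_{n+1},t_n]$ for large $n$. If $X\ge Y$ and $X$ has the law of $Y+d$, then $\esp[X-Y]=\int\pb[v-d<Y\le v]\,dv=d$. Hence (\ref{shear}) gives, for $t\in G_n$,
$$\esp[\sigma_n^+(t)-\sigma_n^-(t)]\;\le\;2n^3\big(u_{n+1}^{2/3}+t_nu_n^{-1/3}\big)\;\le\;4n^3t_n^{2/3}e^{-(n-1)^\theta/6}.$$
By Markov's inequality, the events $\{\max_{G_n}(\sigma_n^+-\sigma_n^-)>\theta r_n\}$ have summable probabilities.

Next, (B) and (F) imply $|\Gamma(1)|\le c(1+\Xi+\sup_y|B_1(y)|/(1+|y|))$, which is integrable. By dilation, $\Gamma$ lies between $\sigma_n^-$ and $\sigma_n^+$ except with probability $O(n^{-3})$. So (\ref{div}) shows that the independent events
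$$\Big\{\max_{G_n}|\sigma_n^+|\le(1+\theta)r_n\Big\}$$
have a divergent sum of probabilities. Almost surely, infinitely many of them occur.

Finally, by Lemma \ref{lmod}, a.s. for all large $n$ the geodesic $\Pi$ also lies between $\sigma_n^-$ and $\sigma_n^+$. By the same lemma, its oscillation on intervals of length $t_n/n^3$ is $O(n^{-2/3}t_n^{2/3})=o(r_n)$. Therefore $\sup_{[0,t_n]}|\Pi|\le(1+3\theta)r_n$ infinitely often. Letting $\theta\downarrow0$ and $a\downarrow\kappa^{2/3}$ completes the proof. \fin

\section{Final remarks}

\subsection{Other models}

Corollary \ref{clpp} uses nothing but the convergence of the rescaled geodesic to $\Pi$. It thus holds, after the appropriate change of spatial scale, in every model where this convergence is known, such as geometric and Poissonian last passage percolation \cite{DV}. The limit in $n$ is taken first. We have not treated strips of width $\delta_nn^{2/3}$ with $\delta_n\to0$ at an arbitrary speed.

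\subsection{More on the constants}

Every $T>0$ gives a lower bound $\kappa\ge-T^{-1}\log q(T)$, and these bounds converge to $\kappa$. We know no closed formula for $\kappa$ or $\kappa_p$. It would also be natural to consider the H\"older semi-norms of index $\beta<2/3$, where scaling suggests the exponent $3/(2-3\beta)$. Our proof that $b<\infty$ tolerates a small proportion of rough unit blocks, whereas a H\"older constraint tolerates none, so this case remains open.

\end{document}
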